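\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{Residual finiteness for central extensions of lattices in $\PU(n,1)$ by Poisson summation}
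\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stover and Toledo, and independently Hill, proved that a cocompact arithmetic lattice of simple type in $\PU(n,1)$ has residually finite preimage in every connected cover of $\PU(n,1)$. We give a self-contained proof from one Gaussian integral, Poisson summation, and the Hodge theorem for $1$-forms. It uses no representation theory, no modularity theorem, and no prior knowledge that a first Betti number is positive. The same argument treats the central extensions defined by totally geodesic divisors, and it extends to nonuniform lattices in every dimension.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Lattices in linear Lie groups are residually finite, but their preimages in nonlinear covering groups need not be. The property survives for Fuchsian groups, while Deligne \cite{Deligne} showed that it is lost for $\Sp_{2n}(\bbZ)$ when $n\ge2$. This paper gives an elementary proof of the following theorem of Stover and Toledo \cite[Thm.~1.1]{ST}, found independently by Hill \cite{Hill}. Lattices of simple type are defined in \S\ref{ssec:Simple}.

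\begin{thm}\label{thm:Main}
If $\Gam<\PU(n,1)$ is a cocompact arithmetic lattice of simple type, then its preimage in every connected cover of $\PU(n,1)$, including the universal cover, is residually finite.
\end{thm}

Both earlier proofs, like ours, show that the K\"ahler class becomes a sum of cup products of degree one classes on a finite cover. Stover and Toledo, using arguments they attribute to Bergeron, first express this class through totally geodesic divisors by the Kudla--Millson modularity theorem \cite{KM}. They then apply the work of Bergeron, Millson, and Moeglin on the theta correspondence \cite{BMM}. Hill starts from the nonvanishing of $H^1$ on a congruence cover, a theorem of Kazhdan \cite{Kazhdan} proved with the Weil representation, and decomposes the cohomology of the congruence tower into automorphic representations.

None of these results is used here. We write down holomorphic $1$-forms $\psi(x)$ and $(1,1)$-forms $\varphi(v)$ on the ball. They decay like Gaussians in the vectors $x$ and $v$, and $\varphi(0)$ is a multiple of the K\"ahler form. The proof has three steps.
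\begin{enumerate}
\item By Poisson summation, the sum of $\varphi$ over a $\bbZ$-lattice is a finite sum of products $\alpha\wedge\bar\beta$, where $\alpha$ and $\beta$ are series in the forms $\psi(x)$.
\item Sums of $\varphi$ are visibly invariant under finite index subgroups of $\Gam$. This forces the same for $\alpha$ and $\beta$.
\item As the $\bbZ$-lattice is made sparser, the sum of $\varphi$ tends to $\varphi(0)$. The classes that are virtually sums of cup products form a subspace of a finite dimensional space, and this subspace contains the limit.
\end{enumerate}

Replacing the zero vector by the orbit of a positive vector gives the next theorem. It is the case of \cite[Thm.~1.2]{ST} that underlies the negatively curved branched covers of that paper.

\begin{thm}\label{thm:Divisors}
Let $n\ge2$, and let $\Gam<\PU(n,1)$ be a torsion-free cocompact congruence lattice of simple type. Suppose that the image of $\phi\in H^2(\Gam,\bbZ)$ in $H^2(\Gam\bs\bbB^n,\bbC)$ is a linear combination of classes of totally geodesic divisors. Then the central extension of $\Gam$ by $\bbZ$ with class $\phi$ is residually finite, and so is its reduction modulo every $d\ge1$.
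\end{thm}

Compactness plays a very small role, and in \S\ref{sec:Cusps} we remove it.

\begin{thm}\label{thm:Cusps}
The conclusion of Theorem~\ref{thm:Main} also holds for nonuniform arithmetic lattices of simple type.
\end{thm}

Hill proved this assuming that the first inner cohomology is virtually nonzero \cite{HillCusps}, and he recently verified that assumption for $n=2$ using Rogawski's classification \cite{HillPicard}. We know of no earlier unconditional proof for $n\ge3$.

\begin{rem}
The statement of \cite[Thm.~1.2]{ST} also covers all $(1,1)$-classes when $n=3$ and all classes when $n\ge4$. Those cases rest on the theorem of \cite{BMM} that theta lifts exhaust the cohomology in low degree. They are not needed for Theorem~\ref{thm:Main}, and we do not reprove them.
\end{rem}

\subsubsection*{Sources of the ideas}
Lemma~\ref{lem:Heis} is the criterion of \cite[Thm.~5.1]{ST0} and \cite{Hill}. Up to normalization, $\varphi$ is the Kudla--Millson form for $\mathrm{U}(n,1)$, and $\psi$ is the holomorphic continuation of their form for $\mathrm{O}(n,1)$ \cite{KM1}. Theta series were used to construct holomorphic $1$-forms by Kazhdan \cite{Kazhdan} and Shimura \cite{Shimura}. Step~1 is a version of the classical formula for the squared modulus of a theta function, and is an elementary counterpart of the factorization of cocycles in \cite[\S5]{BMM}. Letting the commensurator act on harmonic forms follows Agol \cite{Agol}; see also \cite{Venky}. The Green function in \S\ref{sec:Proofs} is Kudla's \cite{Kudla}. What we believe to be new is the use of the factorization to prove invariance of the factors in Step~2, and the limit in Step~3. Together these replace the automorphic theory.

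\section{Residual finiteness and central extensions}\label{sec:RF}

In this section $\Gam<\PU(n,1)$ is any torsion-free lattice and $X=\Gam\bs\bbB^n$. The manifold $X$ is aspherical and has the homotopy type of a finite complex, and we identify its cohomology with that of $\Gam$. Let
\[
C(X)\subseteq H^2(X,\bbC)
\]
consist of the classes whose pullback to some finite cover is a sum of cup products of degree one classes. Any two finite covers have a common finite cover, so $C(X)$ is a linear subspace.

\begin{lem}\label{lem:Heis}
Let $\wt\Gam$ be a central extension of $\Gam$ by $\bbZ$ whose class has image in $C(X)$. Then $\wt\Gam/d\bbZ$ is residually finite for every $d\ge0$.
\end{lem}

\begin{proof}
Write $\wt\Gam=\Gam\times\bbZ$ with product $(\gam,j)(\gam',j')=(\gam\gam',j+j'+\epsilon(\gam,\gam'))$, where $\epsilon$ is a normalized cocycle. On some finite index subgroup $\Lam$, the class of $\epsilon$ is a complex, hence a rational, combination of cup products of integral classes. Clearing denominators and torsion gives an integer $k\ge1$, homomorphisms $a,b:\Lam\to\bbZ^l$ (a row and a column), and a function $u:\Lam\to\bbZ$ such that
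\[
k\,\epsilon(\gam,\gam')=a(\gam)b(\gam')+u(\gam)+u(\gam')-u(\gam\gam').
\]
This identity says that
\[
(\gam,j)\longmapsto
\begin{pmatrix}1&a(\gam)&kj+u(\gam)\\0&I_l&b(\gam)\\0&0&1\end{pmatrix}
\]
is a homomorphism on the preimage $\wt\Lam$ of $\Lam$. Since $u(1)=0$, the image of $(1,j)$ is trivial modulo $kd$ exactly when $j\in d\bbZ$. Thus $\wt\Lam/d\bbZ$ embeds in $\Lam\times\GL_{l+2}(\bbZ/kd\bbZ)$. Both factors are residually finite, the first because it is finitely generated and linear. Finally, $\wt\Lam/d\bbZ$ has finite index in $\wt\Gam/d\bbZ$.
\end{proof}

Put $\kappa=-\partial\bar\partial\log(1-|z|^2)$, so that $i\kappa$ is an invariant K\"ahler form on $\bbB^n$.

\begin{lem}\label{lem:Class}
The preimage $\wt\Gam$ of $\Gam$ in the universal cover of $\PU(n,1)$ is a central extension by $\bbZ$ whose class in $H^2(X,\bbC)$ is a multiple of $[\kappa]$. The preimages in the connected covers are the groups $\wt\Gam/d\bbZ$, $d\ge0$.
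\end{lem}

\begin{proof}
The space $\Gam\bs\PU(n,1)$ has fundamental group $\wt\Gam$ and is the unitary frame bundle of $X$. Dividing by the simply connected group $\SU(n)$ leaves the fundamental group unchanged and gives the circle bundle of $\det TX$. The class of the extension is therefore $\pm c_1(X)$, and the Chern form is a multiple of $\kappa$ by invariance. The last claim holds because $\pi_1(\PU(n,1))=\bbZ$.
\end{proof}

\section{Arithmetic lattices and theta series}\label{sec:Arith}

\subsection{Lattices of simple type}\label{ssec:Simple}

Let $F$ be a totally real field of degree $s$, and let $E=F(\delta)$, where $\delta^2\in F$ is totally negative. Extend the real embeddings $\tau_1,\dots,\tau_s$ of $F$ to $E$ so that $\tau_j(\delta)=i\delta_j$ with $\delta_j>0$. Let $h$ be a hermitian form on $V=E^{n+1}$ that has signature $(n,1)$ at $\tau_1$ and is definite at the other $\tau_j$. After changing basis and scaling by an element of $F$, we may assume that $h$ is diagonal and is positive definite at $\tau_2,\dots,\tau_s$.

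The group $G$ of $E$-linear isometries of $h$ acts on $\bbB^n$ through $\tau_1$. Put $L=\calO_E^{n+1}$, and for $N\ge3$ put
\[
\Gam(N)=\{g\in G:\det g=1,\ (g-1)L\subseteq NL\}.
\]
This group embeds in $\PU(n,1)$ as a torsion-free lattice, and $G$ commensurates it. A lattice is \emph{arithmetic of simple type} if, up to conjugacy, it is commensurable with some such $\Gam(N)$. It is a \emph{congruence} lattice if it contains one.

Use $(\tau_1,\dots,\tau_s)$ to identify $V\otimes_\bbQ\bbR$ with the complexification $U_\bbC$ of $U=(\bbR^{n+1})^s$, and let $m=\dim U$. Since $h$ is diagonal, there is a real symmetric form $x\cdot y$ of signature $(m-1,1)$ on $U$ such that
\[
v\cdot\bar w=\sum_j\delta_j^{-1}\tau_j(h(v,w))\qquad(v,w\in V).
\]
Here and below the dot is extended \emph{complex bilinearly} to $U_\bbC$. The group $G$ acts on $U_\bbC$ preserving the hermitian form $v\cdot\bar w$.

The subsets $P=F^{n+1}$ and $P'=-i\delta P$ are rational structures on $U$, and
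\[
V=P\oplus iP'.
\]
For $x,y\in P$ we have $x\cdot(-i\delta y)=\tr_{F/\bbQ}h(x,y)\in\bbQ$. Hence passing to the dual $M^*=\{r\in U:M\cdot r\subseteq\bbZ\}$ is a bijection from $\bbZ$-lattices in $P$ to $\bbZ$-lattices in $P'$. All $\bbZ$-lattices are understood to have full rank.

\subsection{A Gaussian integral}\label{ssec:Gauss}

Choose real coordinates on the first factor of $U$ in which the form is $\mathrm{diag}(1,\dots,1,-1)$. A point $z\in\bbB^n$ is then the negative line spanned by
\[
\zeta=\frac{(z_1,\dots,z_n,1)}{\sqrt{1-z_1^2-\dots-z_n^2}}\in U_\bbC .
\]
The radicand has positive real part, so $\zeta$ is holomorphic in $z$. Set $c=-\zeta\cdot\bar\zeta>0$. Then
\[
\zeta\cdot\zeta=-1,\qquad \zeta\cdot d\zeta=0,\qquad \bar\zeta\cdot d\zeta=-\partial c,\qquad \kappa=-\partial\bar\partial\log c .
\]

For $x\in U$ define a holomorphic $1$-form on $\bbB^n$ by
\[
\psi(x)=e^{-\pi(x\cdot x+2(x\cdot\zeta)^2)}\;x\cdot d\zeta .
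\]
It is closed, being a function of $x\cdot\zeta$ times $d(x\cdot\zeta)$. For $v\in U_\bbC$ put
\[
\lam=\zeta\cdot\bar v,\qquad R=|\lam|^2/c,\qquad \mu=d\lam-\lam\,\partial c/c,
\]
and define a $(1,1)$-form on $\bbB^n$ by
\[
\varphi(v)=e^{-\pi(\frac12v\cdot\bar v+R)}\Big(\kappa-\frac{\pi}{c}\,\mu\wedge\bar\mu\Big).
\]
Multiplying $\zeta$ by a nowhere zero holomorphic function $f$ multiplies $\lam$ and $\mu$ by $f$ and $c$ by $|f|^2$, so it does not change $\varphi(v)$. As the definition of $\varphi$ involves only the hermitian form, we get
\begin{equation}\label{eq:Equiv}
g^*\varphi(gv)=\varphi(v)\quad(g\in G),\qquad\qquad \varphi(0)=\kappa .
\end{equation}

Both families decay like Gaussians. Indeed, $v\cdot\bar v+2R$ is the hermitian form with its sign reversed on $\bbC\zeta$, so it is positive definite. For $\psi$, write $\zeta=\xi+i\eta$ with $\xi,\eta\in U$. The real part of $x\cdot x+2(x\cdot\zeta)^2$ is $x\cdot Sx$, where
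\[
Sx=x+(x\cdot\zeta)\zeta+(x\cdot\bar\zeta)\bar\zeta=x+2(x\cdot\xi)\xi-2(x\cdot\eta)\eta .
\]
We have $\xi\cdot\eta=0$, $2\xi\cdot\xi=-1-c$, and $2\eta\cdot\eta=1-c$. So $S\xi=-c\xi$, $S\eta=c\eta$, and $S$ is the identity on $\{\xi,\eta\}^\perp$. Since $\xi$ is a negative vector, $x\cdot Sx$ is positive definite and $|\det S|=c^2$. (If $\eta=0$, then $c=1$.) Consequently, sums of $\psi$ or $\varphi$ over subsets of a $\bbZ$-lattice converge absolutely and locally uniformly on $\bbB^n$, with all derivatives.

Normalize Lebesgue measure on $U$ by a basis in which the form is diagonal with entries $\pm1$.

\begin{lem}\label{lem:Gauss}
For all $p,r\in U$,
\[
\int_U\psi(q+\tfrac p2)\wedge\overline{\psi(q-\tfrac p2)}\;e^{-2\pi i\,q\cdot r}\,dq=\frac{2^{-m/2}}{4\pi}\,\varphi(p+ir).
\]
\end{lem}

\begin{proof}
Work at a fixed point of $\bbB^n$. Put $v=p+ir$, $x=q+\frac p2$, and $y=q-\frac p2$. The integrand is $e^{-\pi\Phi}(x\cdot d\zeta)\wedge(y\cdot d\bar\zeta)$, where
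\[
\Phi=\tfrac12v\cdot\bar v+\tfrac12(2q+ir)\cdot(2q+ir)+2(x\cdot\zeta)^2+2(y\cdot\bar\zeta)^2 .
\]
This is a polynomial times a Gaussian in $q$, so we may shift the contour to
\[
q=t+\tfrac12(w-ir),\quad t\in U,\qquad\text{where } w=(\lam\bar\zeta-\bar\lam\zeta)/c .
\]
Then $2q+ir=2t+w$, $x=t+\frac12(w+\bar v)$, and $y=t+\frac12(w-v)$, which gives
\begin{align*}
x\cdot\zeta&=t\cdot\zeta+\frac{\bar\lam}{2c},& x\cdot d\zeta&=t\cdot d\zeta+\frac\mu2,\\
y\cdot\bar\zeta&=t\cdot\bar\zeta-\frac{\lam}{2c},& y\cdot d\bar\zeta&=t\cdot d\bar\zeta-\frac{\bar\mu}2 .
\end{align*}
The terms of $\Phi$ linear in $t$ cancel by the choice of $w$. Since $w\cdot w=2R-(\lam^2+\bar\lam^2)/c^2$, what remains is
\[
\Phi=\tfrac12v\cdot\bar v+R+2\,t\cdot St .
\]

The measure $e^{-2\pi t\cdot St}dt$ has mass $2^{-m/2}/c$. For this measure the mean of $t$ is zero, and the mean of $(t\cdot u)(t\cdot u')$ is $(S^{-1}u)\cdot u'/4\pi$. From $S\zeta=-c\bar\zeta$ and $S\,d\zeta=d\zeta-\bar\zeta\,\partial c$ we get $S^{-1}d\zeta=d\zeta-\zeta\,\partial c/c$. The mean of $(t\cdot d\zeta)\wedge(t\cdot d\bar\zeta)$ is therefore
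\[
\frac1{4\pi}\Big(-\partial\bar\partial c+\frac{\partial c\wedge\bar\partial c}{c}\Big)=\frac{c\,\kappa}{4\pi}.
\]
So the integral equals
\[
e^{-\pi(\frac12v\cdot\bar v+R)}\,\frac{2^{-m/2}}{c}\Big(\frac{c\,\kappa}{4\pi}-\frac{\mu\wedge\bar\mu}4\Big)=\frac{2^{-m/2}}{4\pi}\,\varphi(v).\qedhere
\]
\end{proof}

\subsection{Theta series}\label{ssec:Theta}

A \emph{grid} in a finite dimensional $\bbQ$-vector space is a coset of a $\bbZ$-lattice. Write $\Theta(B)=\sum_{v\in B}\varphi(v)$, and consider two complex vector spaces of forms on $\bbB^n$:
\begin{align*}
\calA&=\operatorname{span}\Big\{\textstyle\sum_{x\in B}\psi(x)\ :\ B\text{ a grid in }P\Big\},\\
\calT&=\operatorname{span}\big\{\Theta(B)\ :\ B\text{ a grid in }V\big\}.
\end{align*}
The elements of $\calA$ are closed holomorphic $1$-forms.

\begin{prop}\label{prop:Poisson}
The span of the products $\alpha\wedge\bar\beta$ with $\alpha,\beta\in\calA$ is $\calT$.
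\end{prop}

\begin{proof}
A grid in a direct sum is a finite disjoint union of products of grids. So the products $\alpha\wedge\bar\beta$ have the same span as the sums of $\psi(x)\wedge\overline{\psi(y)}$ over grids in $P\oplus P$. The substitution $(x,y)=(q+\frac p2,q-\frac p2)$ is a $\bbQ$-linear automorphism of $P\oplus P$. Hence this is also the span of the series
\[
\sum_{p\in B}\ \sum_{q\in q_0+M}\psi(q+\tfrac p2)\wedge\overline{\psi(q-\tfrac p2)},
\]
where $B$ and $q_0+M$ run over the grids in $P$. By Poisson summation in $q$ and Lemma~\ref{lem:Gauss}, this series is a nonzero constant times
\[
\sum_{p\in B}\ \sum_{r\in M^*}e^{2\pi i\,q_0\cdot r}\,\varphi(p+ir).
\]
As $M$ and $q_0$ vary, the coefficients $e^{2\pi i\,q_0\cdot r}$ run over all finite order characters of all $\bbZ$-lattices $M^*$ in $P'$. Extend these characters by zero to $P'$. By Fourier inversion on finite abelian groups, they have the same span as the indicator functions of grids in $P'$. Since $V=P\oplus iP'$, the series above span $\calT$.
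\end{proof}

For the rest of this section, $\Gam=\Gam(N)$ is cocompact and $X=\Gam\bs\bbB^n$.

\begin{prop}\label{prop:Invariant}
Every $\alpha\in\calA$ is invariant under a finite index subgroup of $\Gam$.
\end{prop}

\begin{proof}
The group $G$ permutes the grids in $V$. Each grid is, for some $k$, a union of cosets of $kL$ in $k^{-1}L$, so its stabilizer in $\Gam$ has finite index. By \eqref{eq:Equiv}, $G$ preserves $\calT$, and each element of $\calT$ is fixed by a finite index subgroup of $\Gam$.

Let $\Omega$ be the space of all holomorphic $1$-forms on $\bbB^n$. Comparing Taylor coefficients in $z$ and $\bar z$ shows that the wedge product is injective on $\Omega\otimes_\bbC\overline\Omega$. We can thus read Proposition~\ref{prop:Poisson} as $\calT=\calA\otimes\overline\calA$.

Let $\alpha\ne0$, and let $\Lam\le\Gam$ be a finite index subgroup fixing $\alpha\otimes\bar\alpha$. Then
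\[
\gam^*\alpha=\chi(\gam)\alpha\qquad(\gam\in\Lam)
\]
for a unitary character $\chi$ of $\Lam$. We must show that $\chi$ has finite image.

Let $g\in G$. Since $g^*\alpha\otimes\overline{g^*\alpha}$ lies in $\calA\otimes\overline\calA$, we have $g^*\alpha\in\calA$. Hence $g^*\alpha\otimes\bar\alpha$ lies in $\calT$ and is fixed by a finite index subgroup of $\Gam$. On the other hand, $\gam\in\Lam\cap g^{-1}\Lam g$ multiplies it by $\chi(g\gam g^{-1})\overline{\chi(\gam)}$. Therefore
\begin{equation}\label{eq:Char}
\chi(g\gam g^{-1})=\chi(\gam)\quad\text{on a finite index subgroup of }\Lam\cap g^{-1}\Lam g .
\end{equation}

Suppose that the finitely generated abelian group $\chi(\Lam)$ is infinite. Then some nonzero homomorphism $\Lam\to\bbZ$ factors through $\chi$. Let $\omega\ne0$ be the lift to $\bbB^n$ of the harmonic $1$-form on $\Lam\bs\bbB^n$ representing it. By \eqref{eq:Char}, the harmonic forms $g^*\omega$ and $\omega$ have the same periods on a finite cover. So $g^*\omega=\omega$ for all $g\in G$.

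Now let $v\in V$ be negative at $\tau_1$, and take for $g$ the reflection
\[
u\longmapsto u-2\,\frac{h(u,v)}{h(v,v)}\,v .
\]
It fixes the point of $\bbB^n$ defined by $v$ and acts by $-1$ on the tangent space there. Hence $\omega$ vanishes at that point. Such points are dense, because $\tau_1(E)$ is dense in $\bbC$. Thus $\omega=0$, a contradiction.
\end{proof}

\subsection{The cup product}\label{ssec:Cup}

\begin{thm}\label{thm:Cup}
Let $O\subseteq L$ be a $\Gam$-invariant set such that $O=\bigcap_{k\ge1}(O+kL)$. Then $\Theta(O)$ descends to a closed form on $X$ whose class lies in $C(X)$.
\end{thm}

\begin{proof}
The set $O_k=O+k!\,L$ is $\Gam$-invariant, so $\Theta(O_k)$ descends to $X$. The set is also a finite disjoint union of grids. By Propositions~\ref{prop:Poisson} and~\ref{prop:Invariant}, $\Theta(O_k)$ is a finite sum of products of closed $1$-forms that descend to a finite cover of $X$. So it is closed, and its class lies in $C(X)$.

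The sets $O_k$ decrease to $O$. Hence $\Theta(O_k)\to\Theta(O)$ locally uniformly, with all derivatives. Thus $\Theta(O)$ is closed, and integrating over $2$-cycles shows that $[\Theta(O_k)]\to[\Theta(O)]$. The subspace $C(X)$ is closed because $H^2(X,\bbC)$ is finite dimensional.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Main} and~\ref{thm:Divisors}}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Commensurable lattices have commensurable preimages, so we may assume that $\Gam=\Gam(N)$. Theorem~\ref{thm:Cup} with $O=\{0\}$ gives $[\kappa]\in C(X)$. Now apply Lemmas~\ref{lem:Class} and~\ref{lem:Heis}.
\end{proof}

For divisors we also use the Borel density theorem, the Poincar\'e--Lelong formula, and strong approximation. The last of these states that if $H$ is a simply connected, absolutely almost simple $F$-group with $H(F\otimes\bbR)$ noncompact, then $H(F)$ is dense in the finite adelic group $H(\bbA_F^f)$ \cite[Thm.~7.12]{PR}.

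\begin{proof}[Proof of Theorem~\ref{thm:Divisors}]
Totally geodesic divisors pull back to totally geodesic divisors under finite covers, so we may assume that $\Gam=\Gam(N)$. By Lemma~\ref{lem:Heis}, it suffices to show that $[D]\in C(X)$ for each irreducible totally geodesic divisor $D$.

Such a $D$ is the image of $\bbB_v=\{z:\zeta\cdot\bar v=0\}$ for a positive vector $v\in\bbC^{n+1}$, and the stabilizer $\Delta\le\Gam$ of $\bbB_v$ acts cocompactly on it. By Borel density, $\Delta$ acts irreducibly on $v^\perp$, which has dimension $n\ge2$. The fixed space of $[\Delta,\Delta]$ in $\bbC^{n+1}$ is therefore exactly $\bbC v$. So this line is defined over $E$, and we may take $v\in L$. Put $O=\Gam v$.

We check that $O$ satisfies the hypothesis of Theorem~\ref{thm:Cup}. Let $K<\SU(h)(\bbA_F^f)$ be the compact open subgroup given by the congruences defining $\Gam$, and let $H$ be the stabilizer of $v$ in $\SU(h)$. At $\tau_1$ the group $H$ is $\SU(n-1,1)$, so strong approximation applies to it. Suppose that $v'\in\bigcap_k(O+kL)$. By compactness, $v'=uv$ for some $u\in K$, and in particular $h(v',v')=h(v,v)$. Witt's theorem gives $g\in G$ with $gv=v'$, and after adjusting $g$ on $v^\perp$ we have $\det g=1$. Then $g^{-1}u\in H(\bbA_F^f)$, so $g^{-1}u\in g'K$ for some $g'\in H(F)$. The element $gg'$ is rational and lies in $K$, hence in $\Gam$. It sends $v$ to $v'$, so $v'\in O$. We conclude that $[\Theta(O)]\in C(X)$.

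It remains to identify this class. Let $\calE(t)=\int_t^\infty e^{-\pi a}\,da/a$. The function $\calE(t)+\log t$ extends smoothly across $t=0$. Away from $\bbB_v$ we have
\[
\partial R=\bar\lam\mu/c,\qquad \bar\partial\log R=\bar\mu/\bar\lam,\qquad \partial\bar\partial\log R=\kappa,
\]
and so
\[
\partial\bar\partial\,\calE(R)=-\partial\big(e^{-\pi R}\,\bar\partial\log R\big)=-e^{\pi v\cdot\bar v/2}\varphi(v).
\]
Since $\calE(R)+\log|\lam|^2$ is smooth on $\bbB^n$, the Poincar\'e--Lelong formula gives the equation of currents
\[
\frac{i}{2\pi}\,\partial\bar\partial\,\calE(R)=-[\bbB_v]-\frac{i}{2\pi}\,e^{\pi v\cdot\bar v/2}\varphi(v).
\]
Sum this equation over the vectors in $O$. On $O$ the number $v\cdot\bar v$ is constant, while $v\cdot\bar v+2R$ is positive definite and $\calE$ decays exponentially. So the sum of the functions $\calE(R)$ converges to a locally integrable function on $X$. It follows that a positive multiple of $[D]$ is a scalar multiple of $[\Theta(O)]$. Hence $[D]\in C(X)$.
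\end{proof}

\section{Nonuniform lattices}\label{sec:Cusps}

\begin{proof}[Proof of Theorem~\ref{thm:Cusps}]
We may assume that $\Gam=\Gam(N)$ is neat, so that its cusp groups are unipotent. If $n=1$, then $H^2(X,\bbC)=0$ and Lemma~\ref{lem:Heis} applies. Let $n\ge2$.

The proof of Theorem~\ref{thm:Main} used compactness only to choose the form $\omega$ in Proposition~\ref{prop:Invariant}. What is needed there is a smooth closed representative for each class in $H^1(Y,\bbR)$, where $Y$ is a finite cover of $X$, chosen compatibly with isometries and finite covers. We show that there is a unique representative of least $L^2$ norm and that it has these properties.

A cusp of $Y$ is $[0,\infty)\times Z$, where $Z$ is a compact quotient of the Heisenberg group $\bbC^{n-1}\times\bbR$. Its metric is
\[
dt^2+e^{-2t}|du|^2+e^{-4t}\theta^2,
\]
where $u\in\bbC^{n-1}$ and $\theta$ is an invariant contact form. Every homomorphism $\pi_1(Z)\to\bbR$ kills the center, so it is represented by a constant $1$-form on $\bbC^{n-1}$. Such a form has pointwise norm $O(e^t)$, while the volume density is $e^{-2nt}$. It is therefore square integrable on the cusp. Using cutoff functions, we see that each class in $H^1(Y,\bbR)$ has a smooth closed $L^2$ representative $\omega_0$.

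Let $\omega$ be the projection of $\omega_0$ to the orthogonal complement of the smooth exact $L^2$ forms. It is weakly closed and coclosed, hence smooth. It has the same pairing as $\omega_0$ with every compactly supported closed $(2n-1)$-form, so it represents the same class. Thus $\omega$ is the unique smooth representative of least norm.

Uniqueness gives compatibility with isometries. On a finite regular cover, it shows that the least norm representative of the pulled back class is invariant under deck transformations, and so is the pullback of $\omega$. Every finite cover is dominated by a regular one, so the choice is compatible with all finite covers. Proposition~\ref{prop:Invariant}, Theorem~\ref{thm:Cup}, and the proof of Theorem~\ref{thm:Main} now apply unchanged.
\end{proof}

\end{document}
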